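\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The sharp stability threshold for uniqueness from samples\\ in Gabor phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lattice samples of the Gabor transform magnitude do not determine all signals in $L^2(\R)$. Alaifari, Bartolucci, Steinerberger and Wellershoff asked whether they determine the signals whose local Lipschitz constant for the continuous problem is at most $\nu$. They gave a negative answer for an unspecified $\nu$, with the constant measured on balls in a weighted Sobolev norm. We find the exact threshold on the whole time-frequency plane. In the $L^2$ norm, with no weights and no derivatives, the answer is positive if and only if $\nu\le(1-\sqrt\pi/2)^{-1/2}$. We prove that this number is the sharp stability constant of the Gaussian, that every other nonzero signal, apart from shifts and multiples of the Gaussian, has a larger constant, and that counterexamples on any lattice come arbitrarily close to it. We also determine the threshold for the weighted Sobolev norm of the original question.
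\end{abstract}

\section{Introduction}

In \emph{phase retrieval}, one reconstructs an object from the magnitudes of linear measurements. We consider measurements given by the \emph{Gabor transform}
\[
\cG f(x,\omega):=\int_\R f(t)\varphi(t-x)e^{-2\pi i t\omega}\dd t,\qquad \varphi(t):=2^{1/4}e^{-\pi t^2}.
\]
The best one can hope for is to recover $f$ up to the equivalence $f\sim e^{i\alpha}f$, $\alpha\in\R$. In the \emph{continuous} problem, $|\cG f|$ is known on $\R^2$, and this determines $f$ up to equivalence. In the \emph{sampled} problem, it is known only on a lattice.

The stability of the continuous problem at a signal $f$ in the modulation space $M^p(\R)$, $1\le p\le 2$, is measured by the \emph{local Lipschitz constant} $C_p(f)$. This is the smallest $C\in[1,\infty]$ such that
\begin{equation}\label{eq:def}
\inf_{\alpha\in\R}\|\cG f-e^{i\alpha}\cG g\|_{L^p(\R^2)}\le C\,\big\||\cG f|-|\cG g|\big\|_{L^p(\R^2)}\qquad\text{for all }g\in M^p(\R).
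\end{equation}
For $p=2$ we have $M^2(\R)=L^2(\R)$, and the left-hand side is $\inf_\alpha\|f-e^{i\alpha}g\|_{L^2(\R)}$. Much of the literature uses instead, on the right-hand side, the stronger norm
\begin{equation}\label{eq:Dnorm}
\|U\|_{\cD}:=\|U\|_{L^p}+\|\nabla U\|_{L^p}+\|U\|_{L^q}+\|(|x|+|\omega|)^4U\|_{L^q}
\end{equation}
of Grohs and Rathmair \cite{GR}. We write $c_{p,\Omega}(f)$ for the resulting constant when both sides are computed on $\Omega\subseteq\R^2$. Clearly $c_{p,\R^2}(f)\le C_p(f)$.

Two lines of earlier work lead to our question.
\begin{itemize}
\item The sampled problem fails to be uniquely solvable on every lattice \cite{AW,GL}. We call $f\not\sim g$ a \emph{pair of counterexamples} on $\Lambda$ if $|\cG f|=|\cG g|$ on $\Lambda$. Such signals are dense in $L^2(\R)$ \cite{ABSW}.
\item Grohs and Rathmair \cite{GR} bound $c_{p,\Omega}(f)$ by Poincar\'e and Cheeger constants. Local Lipschitz constants are infinite on dense sets \cite{AAFG,APTW}, and with an $H^1$ norm on the measurements they are finite on another dense set \cite{APTW}. Recently, Bertolini, de Dios Pont, Pineau, Ramos and Taylor \cite{BDPRT} proved that $C_2(f)<\infty$ for all finite linear combinations of Hermite functions. At the Gaussian they obtain the constant $4600$ for orthogonal perturbations and $23003$ for small perturbations, without attempting to optimize either. Bortolotto and Ramos \cite{BR} gave a short proof by integration by parts for competitors whose Bargmann transform is a square.
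\end{itemize}
Alaifari, Bartolucci, Steinerberger and Wellershoff asked whether the two problems are linked.

\begin{question}[{\cite[Question 1]{ABSW}}]\label{q}
Let $\nu>0$. Is there a lattice on which no pair of counterexamples has both local Lipschitz constants on $\R^2$ bounded by $\nu$?
\end{question}

They pose the question for $c_{p,\R^2}$. Their main theorem treats $1\le p<2$, $2p/(2-p)<q<\infty$ and balls $B_R$: there exists $\nu>0$ such that, for all $R>1$ and $a>0$, some pair of counterexamples on $\R\times a\Z$ satisfies $c_{p,B_R}\le\nu$. The pair depends on $R$, and the case of $\R^2$ is left as a conjecture. The theorem also leaves open whether a smaller $\nu$, or the more demanding constant $C_p$, would restore uniqueness.

Throughout, we set
\[
\rho:=\frac{\sqrt\pi}{2},\qquad \nu_*:=(1-\rho)^{-1/2}\approx 2.965 .
\]
Our contributions are the following.
\begin{enumerate}
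\item \emph{For the constant $C_2$, Question~\ref{q} has a positive answer if and only if $\nu\le\nu_*$.} This is our main result (Theorem~\ref{thm:main}).
\item \emph{The Gaussian is the most stable signal.} We have $C_2(f)\ge\nu_*$ for all $f\ne0$, with equality exactly for multiples of time-frequency shifts of $\varphi$. In particular, $\nu_*$ is the optimal constant in the inequality of \cite{BDPRT} at the Gaussian (Section~\ref{sec:gauss}).
\item \emph{Breaking uniqueness costs arbitrarily little stability.} On every lattice, every nonzero finite Hermite expansion $f$ is a limit of pairs of counterexamples whose constants $C_2$ tend to $C_2(f)$. Their constants $C_p$, $1\le p\le2$, are eventually bounded independently of the lattice. This proves the conjecture of \cite{ABSW} in a stronger norm (Theorem~\ref{thm:approx}).
\item \emph{The threshold for $c_{p,\R^2}$ is the constant of the zero signal.} Below this value there are no signals at all, and above it there are counterexamples on every lattice (Theorem~\ref{thm:weighted}).
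\end{enumerate}

\begin{remark}
The recurring notation is collected in Appendix~\ref{app:symbols}.
\end{remark}

\section{Preliminaries and main concepts}

Throughout, $1\le p\le2$ and $M^p(\R):=\{f\in L^2(\R):\cG f\in L^p(\R^2)\}$. We write $A$ for area measure on $\C$, $D(w,r)$ for open discs, $\partial$ for $\partial/\partial z$, and $\mathrm d\tau$ for normalized arc length on the unit circle $\T$.

\subsection{The Fock spaces and the Bargmann transform}

Let $\mathrm d\mu_p:=\pi^{-1}e^{-p|z|^2/2}\dd A$, and let $\|\cdot\|_p$ be the norm of $L^p(\mu_p)$. The \emph{Fock space} $\cF^p$ consists of the entire functions in $L^p(\mu_p)$. The measure $\mu_2$ is a probability measure, and $\E$ denotes integration against it. We have $\E|z|^{2r}=\Gamma(r+1)$ for $r>-1$. In particular, $\E|z|=\rho$.

We use the following standard facts \cite{Gr,Zhu}. The formula
\[
\cG f(x,\omega)=e^{-\pi i x\omega}F(z)e^{-|z|^2/2},\qquad z=\sqrt\pi\,(x-i\omega),
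\]
defines a linear isometry $f\mapsto F$ from $M^p(\R)$ onto $\cF^p$, which is a rescaled Bargmann transform. We identify a signal with its image and denote the image by the corresponding capital letter. The Hermite functions correspond to the orthonormal basis $e_k(z)=z^k/\sqrt{k!}$ of $\cF^2$, and $\varphi$ corresponds to $1$. Time-frequency shifts correspond, up to unimodular constants, to the operators
\[
W_wF(z):=F(z-w)e^{\bar wz-|w|^2/2},\qquad w\in\C,
\]
which translate $|F|e^{-|z|^2/2}$ by $w$. Every bounded sequence in $\cF^p$ has a subsequence that converges locally uniformly to an element of $\cF^p$.

\subsection{The local Lipschitz constant}

Put $d_p(F,G):=\min_{\tau\in\T}\|G-\tau F\|_p$. Then \eqref{eq:def} reads
\[
d_p(F,G)\le C_p(F)\,\big\||F|-|G|\big\|_p,\qquad G\in\cF^p.
\]
The constant $C_p$ is invariant under the operators $W_w$ and under multiplication by nonzero scalars. For fixed $G$, both $d_p(F,G)$ and $\||F|-|G|\|_p$ are continuous in $F$. Hence $C_p$ is lower semicontinuous on $\cF^p$.

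We denote the phase of an entire function $F\not\equiv0$ by $\sigma_F:=F/|F|$. We will repeatedly use the pointwise inequalities
\begin{equation}\label{eq:onesided}
\Re(K\overline{\sigma_F})\le\frac{|F+\epsilon K|-|F|}{\epsilon},\qquad
\left|\frac{|F+\epsilon K|-|F|}{\epsilon}\right|\le|K|,\qquad\epsilon>0 .
\end{equation}

\section{The Gaussian is the most stable signal}\label{sec:gauss}

\subsection{A lower bound for all signals}

To bound $C_2(F)$ from below, we construct a function orthogonal to $F$ whose modulus is close to $|F|$. Orthogonal pairs are known to be the worst case for global stability constants \cite{AAFG}, and a universal lower bound for global condition numbers in finite dimensions is given in \cite{XXX}. Here one member of the pair is prescribed.

\begin{proposition}\label{prop:lower}
For every $F\in\cF^2$ with $\|F\|_2=1$ there is a $w\in\C$ such that
\[
C_2(F)^{-2}\le1-\rho\sqrt{1+\tfrac18\big(1-|\langle F,W_w1\rangle|^2\big)} .
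\]
In particular, $C_2(F)\ge\nu_*$, and the inequality is strict unless $F$ is a multiple of some $W_w1$.
\end{proposition}

\begin{proof}
By dominated convergence, the function $w\mapsto\E[(|z-w|-|z|)|F|^2]$ is differentiable and its quotient by $|w|$ tends to $1$ as $|w|\to\infty$. It therefore has a minimum point $w$, at which
\[
\E\Big[\frac{z-w}{|z-w|}|F|^2\Big]=0 .
\]
After replacing $F$ by $W_{-w}F$, we may assume that $w=0$.

Write $F=\sum_ka_ke_k$, and let $H$ be the orthogonal projection of $Fz/|z|$ onto $\cF^2$. The choice of $w$ gives $\langle H,F\rangle=0$. In polar coordinates we find
\[
H=\sum_{k\ge0}\rho_ka_ke_{k+1},\qquad\rho_k=\frac{\Gamma(k+3/2)}{\sqrt{k!\,(k+1)!}} .
\]
Now $\rho_0=\rho$ and $\rho_{k+1}^2/\rho_k^2=(k+\frac32)^2/((k+1)(k+2))>1$. Thus $\rho_k^2\ge\rho_1^2=\frac98\rho^2$ for $k\ge1$, and
\[
\|H\|_2^2\ge\rho^2\big(1+\tfrac18(1-|a_0|^2)\big).
\]
Let $G:=H/\|H\|_2$. Then $d_2(F,G)^2=2$, while $\E|FG|\ge|\langle Fz/|z|,G\rangle|=\|H\|_2$. Hence $\||F|-|G|\|_2^2\le2-2\|H\|_2$, and $C_2(F)^{-2}\le1-\|H\|_2$.
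\end{proof}

\subsection{The sharp constant of the Gaussian}

The matching upper bound comes from a sharp inequality between Gaussian means of entire functions. We first estimate the variance of $|G|$ from below by comparing $G$ with its dilate $G^\flat(z):=G(z/\sqrt2)$.

\begin{lemma}\label{lem:var}
Let $G$ be a nonconstant polynomial with $\|G\|_2=1$ and $b:=G(0)\ge0$. Put
\[
\beta:=\E|G|-\E|G^\flat|,\qquad s:=1-\|G^\flat\|_2^2 .
\]
Then $2s\ge1-b^2>0$ and
\[
1-(\E|G|)^2\ge\frac{3\beta^2}{2s}.
\]
\end{lemma}

\begin{proof}
Write $G=b+\sum_{k\ge1}b_ke_k$. Then $s=\sum_{k\ge1}(1-2^{-k})|b_k|^2\ge(1-b^2)/2$. We will test $|G|$ against two orthogonal functions of mean zero. Let $t:=|z|^2$.

The first function is $\psi_0:=1-2e^{-t}$. A change of variables gives $\E|G^\flat|=\E[2e^{-t}|G|]$, so
\begin{equation}\label{eq:psi0}
\E\psi_0=0,\qquad\E\psi_0^2=\tfrac13,\qquad\E[|G|\psi_0]=\beta .
\end{equation}

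To find the second one, note that $|G|G$ is of class $C^1$, with $\partial(|G|G)=\frac32|G|G'$. The function $\chi:=z(e^{-t}-e^{-2t})/t$ is smooth and rapidly decreasing, and $\partial\chi=-\psi_0e^{-t}$. The identity $\int\partial(|G|G\chi)\dd A=0$ therefore reads
\[
\E[|G|G\psi_0]=\frac32\,\E\Big[|G|\,zG'\,\frac{1-e^{-t}}t\Big].
\]
On the left we write $G=b+(G-b)$ and use \eqref{eq:psi0}. This gives $b\beta=\E[|G|\Psi]$, where
\begin{equation}\label{eq:phik}
\Psi:=\sum_{k\ge1}b_k\phi_k(t)e_k(z),\qquad\phi_k(t):=\frac{3k}{2t}(1-e^{-t})-1+2e^{-t}.
\end{equation}
Let $\psi_1:=\Re\Psi$, so that $\E[|G|\psi_1]=b\beta$. On each circle centered at $0$, the function $\Psi$ has only positive frequencies. Hence $\psi_1$ is orthogonal to $1$ and to $\psi_0$, and
\[
\E\psi_1^2=\frac12\sum_{k\ge1}I_k|b_k|^2,\qquad I_k:=\int_0^\infty\phi_k(t)^2\,\frac{t^ke^{-t}}{k!}\dd t>0 .
\]
The integrals $I_k$ are elementary. We evaluate them in Appendix~\ref{app:int} and find $I_k\le\frac43(1-2^{-k})$. Thus $0<\E\psi_1^2\le\frac23s$. Bessel's inequality for the orthogonal system $1,\psi_0,\psi_1$ now yields
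\[
1-(\E|G|)^2\ge3\beta^2+\frac{3b^2\beta^2}{2s}=\frac{3\beta^2}{2s}(2s+b^2)\ge\frac{3\beta^2}{2s}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sharp}
Every $G\in\cF^2$ satisfies
\begin{equation}\label{eq:sharp}
\E|G|\le\frac{\sqrt\pi}2\,\|G\|_2+\Big(1-\frac{\sqrt\pi}2\Big)|G(0)| .
\end{equation}
Equality holds for $G=1$ and for $G=z$.
\end{theorem}

\begin{proof}
The two cases of equality are immediate. Let $J(G):=\E|G|-\rho\|G\|_2-(1-\rho)|G(0)|$. Since $J$ is continuous on $\cF^2$, it suffices to consider polynomials.

Suppose that $J(G)>0$ for some polynomial $G$. The iterates $G,G^\flat,G^{\flat\flat},\dots$ converge to a constant, and $J$ vanishes on constants. We replace $G$ by the last iterate on which $J$ is at least $J(G)$. Then
\begin{equation}\label{eq:two}
J(G)>0\qquad\text{and}\qquad J(G)>J(G^\flat).
\end{equation}
In particular, $G$ is not constant. After multiplying it by a scalar, we may assume that $\|G\|_2=1$ and $b:=G(0)\in[0,1)$. We use the notation of Lemma~\ref{lem:var} and its proof, and put $m:=\E|G|$. The inequalities \eqref{eq:two} become
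\begin{equation}\label{eq:two2}
m>\rho+(1-\rho)b\qquad\text{and}\qquad\beta>\rho\big(1-\sqrt{1-s}\big).
\end{equation}

We first show that $b>1/4$. The numbers $\E[|e_k|^2/|z|]=\Gamma(k+\frac12)/k!$ decrease with $k$, and the first two are $2\rho$ and $\rho$. By the Cauchy--Schwarz inequality,
\[
m^2\le\E|z|\cdot\E\frac{|G|^2}{|z|}\le\rho\big(2\rho b^2+\rho(1-b^2)\big)=\rho^2(1+b^2).
\]
Hence $m\le\rho(1+b^2/2)$. Together with \eqref{eq:two2} and $\rho<8/9$, this gives $b>2(1-\rho)/\rho>1/4$.

Next, $(1+\sqrt{1-s})^2\le4-2s\le3+b^2$, so \eqref{eq:two2} implies $\beta^2>\rho^2s^2/(3+b^2)$. By Lemma~\ref{lem:var},
\[
1-m^2>\frac{3\rho^2s}{2(3+b^2)}\ge\frac{3\rho^2}4\cdot\frac{1+b}{3+b^2}\,(1-b)\ge\frac{3\pi}{40}(1-b).
\]
In the last step we used $(1+b)/(3+b^2)\ge2/5$, which is equivalent to $2b^2-5b+1\le0$ and holds on $[1/4,1]$. On the other hand, the first inequality in \eqref{eq:two2} gives
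\[
1-m^2\le2(1-m)<(2-\sqrt\pi)(1-b).
\]
This is a contradiction, because $3\pi/40>0.235$ and $2-\sqrt\pi<0.228$.
\end{proof}

\begin{corollary}\label{cor:gauss}
We have $C_2(\varphi)=\nu_*$. That is, for all $g\in L^2(\R)$,
\[
\inf_{\alpha\in\R}\|\varphi-e^{i\alpha}g\|_{L^2(\R)}\le\Big(1-\frac{\sqrt\pi}2\Big)^{-1/2}\big\||\cG\varphi|-|\cG g|\big\|_{L^2(\R^2)},
\]
and equality holds when $g$ is the first Hermite function.
\end{corollary}

\begin{proof}
By \eqref{eq:sharp} and $2\|G\|_2\le1+\|G\|_2^2$,
\[
\big\||G|-1\big\|_2^2=1+\|G\|_2^2-2\E|G|\ge(1-\rho)\big(1+\|G\|_2^2-2|G(0)|\big)=(1-\rho)\,d_2(1,G)^2 .
\]
For $G=z$, both sides are equal to $2(1-\rho)$.
\end{proof}

\section{On the stability of counterexamples}

Arbitrarily small perturbations can make $C_2$ infinite \cite{AAFG}. A counterexample close to the Gaussian is therefore not automatically stable, and we need to control the perturbation at infinity. We do so through the quantity
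\[
L(F):=\sup_{w\in\C}\int_{D(w,1)}\left|\frac{F'}F\right|\dd A,
\]
defined for entire $F\not\equiv0$. It satisfies $L(F_1F_2)\le L(F_1)+L(F_2)$, and $L(P)\le2\pi\deg P$ for polynomials $P$. Moreover,
\begin{equation}\label{eq:Lexp}
L(1+ce^{\lambda z})=L(1+e^{\lambda z})<\infty\qquad\text{for all }c,\lambda\in\C\setminus\{0\}.
\end{equation}
Indeed, the two functions are translates of each other. The logarithmic derivative $\lambda/(1+e^{-\lambda z})$ of the second has simple poles along an arithmetic progression, is periodic, and is bounded away from these poles.

\subsection{On the variation of the local Lipschitz constant}

If $L(F)<\infty$, then the phase of $F$, seen from a distant point of the time-frequency plane, oscillates rapidly. Oscillation on large circles is also what drives the proof in \cite{BDPRT}. We combine it with the first inequality in \eqref{eq:onesided}, which holds for perturbations of any size.

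\begin{lemma}\label{lem:equi}
Let $\sup_nL(F_n)<\infty$ and $|w_n|\to\infty$, and let $\sigma_n$ be the phase of $W_{w_n}F_n$. Then, for every $\Phi\in L^1(\C;C(\T))$,
\[
\int_\C\Phi(z,\sigma_n(z))\dd A(z)\longrightarrow\int_\C\int_\T\Phi(z,\tau)\dd\tau\dd A(z).
\]
\end{lemma}

\begin{proof}
By density, we may take $\Phi(z,\tau)=\chi(z)\tau^j$ with $\chi\in C_c^\infty(\C)$ and $j\in\Z$. The case $j=0$ is trivial, so let $j\ne0$. The function $\sigma_n^j$ is bounded, is smooth off a discrete set, and has a locally integrable gradient. Hence, in the sense of distributions,
\[
\partial\sigma_n^j=\frac j2\Big(\overline{w_n}+\frac{F_n'}{F_n}(z-w_n)\Big)\sigma_n^j .
\]
Testing against $\chi$, we obtain
\[
|w_n|\left|\int\chi\sigma_n^j\dd A\right|\le2\int|\partial\chi|\dd A+\int|\chi(z)|\left|\frac{F_n'}{F_n}(z-w_n)\right|\dd A .
\]
The right-hand side is bounded, so $\int\chi\sigma_n^j\dd A\to0$.
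\end{proof}

Let $y_+:=\max\{y,0\}$, let $Q_N:=[-N-\frac12,N+\frac12]^2\subset\C$ for $N\in\mathbb N$, and put
\[
\kappa_p:=\int_\T(\Re\tau)_+^p\dd\tau .
\]
Note that $\kappa_2=1/4$.

\begin{lemma}\label{lem:tail}
Let $L_0,\eta>0$. There is an $N_0$ such that, for all $N\ge N_0$, all $F$ with $L(F)\le L_0$ and all $K\in\cF^p$,
\[
\int_{\C\setminus Q_N}\big(\Re(K\overline{\sigma_F})\big)_+^p\dd\mu_p\ge\kappa_p\int_{\C\setminus Q_N}|K|^p\dd\mu_p-\eta\|K\|_p^p .
\]
\end{lemma}

\begin{proof}
For $w\in\Z+i\Z$, let $S_w:=w+[-\frac12,\frac12]^2$, which is a compact subset of $D(w,1)$. Each point of $\C$ lies in at most four of these discs. It therefore suffices to show that, for $|w|$ large and for all $F$ and $K$ as above,
\[
\int_{S_w}\Big(\kappa_p|K|^p-\big(\Re(K\overline{\sigma_F})\big)_+^p\Big)\dd\mu_p\le\frac\eta4\int_{D(w,1)}|K|^p\dd\mu_p .
\]
Suppose that this fails for some $w_n$, $F_n$ and $K_n$ with $|w_n|\to\infty$. Normalize $K_n$ so that the integral on the right is $1$. Applying $W_{-w_n}$ to both $F_n$ and $K_n$ merely translates $K_n\overline{\sigma_{F_n}}e^{-|z|^2/2}$, so it moves both integrals to $w=0$. By Montel's theorem, a subsequence of $W_{-w_n}K_n$ converges uniformly on $S_0$ to some function $K$. By Lemma~\ref{lem:equi}, the left-hand side then converges to
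\[
\int_{S_0}\Big(\kappa_p|K|^p-\int_\T\big(\Re(K\bar\tau)\big)_+^p\dd\tau\Big)\dd\mu_p=0 .
\]
This contradicts the assumption that it exceeds $\eta/4$.
\end{proof}

The next proof is a concentration-compactness argument. It uses the Brezis--Lieb lemma \cite{BL}: if $h_n$ is bounded in $L^p$ and $h_n\to h$ almost everywhere, then $\|h_n\|_p^p-\|h_n-h\|_p^p\to\|h\|_p^p$.

\begin{proposition}\label{prop:usc}
Let $F\in\cF^p\setminus\{0\}$ satisfy $L(F)<\infty$. Then $C_p(F)<\infty$. If $F_n\to F$ in $\cF^p$ and $\sup_nL(F_n)<\infty$, then
\[
\limsup_{n\to\infty}C_p(F_n)\le\max\{C_p(F),\kappa_p^{-1/p}\}.
\]
For $p=2$, we have $C_2(F_n)\to C_2(F)$.
\end{proposition}

\begin{proof}
Let $\ell:=\liminf_n1/C_p(F_n)$. After passing to a subsequence, we can choose $G_n\in\cF^p$ with $\epsilon_n:=d_p(F_n,G_n)=\|G_n-F_n\|_p>0$ such that
\[
K_n:=\frac{G_n-F_n}{\epsilon_n},\qquad u_n:=\frac{|G_n|-|F_n|}{\epsilon_n}
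\]
satisfy $\|K_n\|_p=1$ and $\|u_n\|_p\to\ell$. We may also assume that $K_n\to K\in\cF^p$ locally uniformly and that $\epsilon_n\to\epsilon\in[0,\infty]$. Then $\|K\|_p\le1$, and $u_n$ converges almost everywhere to
\[
u:=\begin{cases}\Re(K\overline{\sigma_F})&\text{if }\epsilon=0,\\ (|F+\epsilon K|-|F|)/\epsilon&\text{if }0<\epsilon<\infty,\\ |K|&\text{if }\epsilon=\infty.\end{cases}
\]
By \eqref{eq:onesided} and Lemma~\ref{lem:tail}, for every $\eta>0$ and all large $N$,
\[
\|u_n\|_p^p\ge\int_{Q_N}|u_n|^p\dd\mu_p+\kappa_p\Big(1-\int_{Q_N}|K_n|^p\dd\mu_p\Big)-\eta .
\]
We let $n\to\infty$, then $N\to\infty$, and then $\eta\to0$. By Fatou's lemma,
\begin{equation}\label{eq:split}
\ell^p\ge\|u\|_p^p+\kappa_p\big(1-\|K\|_p^p\big).
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
u=0\ \text{ implies }\ K=0,\qquad\text{and}\qquad\|K\|_p\le C_p(F)\|u\|_p\ \text{ if }C_p(F)<\infty .
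\end{equation}
This is clear for $\epsilon=\infty$. For the other two cases, suppose that $\tau_n\in\T$ and $(1-\tau_n)/\epsilon_n\to\xi\in\C$. From $\|G_n-\tau_nF_n\|_p\ge\|G_n-F_n\|_p$ we get $\|K_n+\xi F\|_p\ge\|K_n\|_p-o(1)$. Applying the Brezis--Lieb lemma to both sides gives
\begin{equation}\label{eq:min}
\|K+\xi F\|_p\ge\|K\|_p .
\end{equation}

If $0<\epsilon<\infty$, we take $\tau_n=\tau$ constant. Then \eqref{eq:min} shows that $d_p(F,F+\epsilon K)=\epsilon\|K\|_p$. Both parts of \eqref{eq:claim} follow, the first because $|F+\epsilon K|=|F|$ forces $d_p(F,F+\epsilon K)=0$.

If $\epsilon=0$, we take $\tau_n=e^{-iy\epsilon_n}$ with $y\in\R$, and obtain \eqref{eq:min} for all $\xi\in i\R$. If $u=0$, then the meromorphic function $K/F$ is an imaginary constant, and \eqref{eq:min} gives $K=0$. For the second part of \eqref{eq:claim}, let $h>0$ and choose $\tau_h\in\T$ such that
\[
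h^{-1}d_p(F,F+hK)=\|K+\xi_hF\|_p,\qquad\xi_h:=(1-\tau_h)/h .
\]
The left-hand side is at most $\|K\|_p$, so $|\xi_h|\le2\|K\|_p/\|F\|_p$. Also $\Re\xi_h=h|\xi_h|^2/2\to0$ as $h\to0$. Thus \eqref{eq:min} implies $h^{-1}d_p(F,F+hK)\to\|K\|_p$. By dominated convergence, $h^{-1}\||F+hK|-|F|\|_p\to\|u\|_p$. This proves \eqref{eq:claim}.

By \eqref{eq:split} and the first part of \eqref{eq:claim}, we always have $\ell>0$. For the constant sequence $F_n=F$, this says that $C_p(F)<\infty$. For a general sequence, the second part of \eqref{eq:claim} now gives
\[
\ell^p\ge C_p(F)^{-p}\|K\|_p^p+\kappa_p\big(1-\|K\|_p^p\big)\ge\min\{C_p(F)^{-p},\kappa_p\},
\]
which is the asserted bound. Finally, $\kappa_2^{-1/2}=2<\nu_*\le C_2(F)$ by Proposition~\ref{prop:lower}. Since $C_2$ is lower semicontinuous, it follows that $C_2(F_n)\to C_2(F)$.
\end{proof}

\subsection{Answering Question~\ref{q}}

Every lattice, and every shifted lattice, is contained in a family of equidistant parallel lines, so it suffices to construct counterexamples on such families. The multipliers used in the next proof are those of \cite{ABSW}. The new statement is the control of the constants.

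\begin{theorem}\label{thm:approx}
Let $\Lambda\subset\R^2$ be a family of equidistant parallel lines, and let $f\ne0$ be a finite linear combination of Hermite functions. There are pairs of counterexamples $f_\delta^+,f_\delta^-$ on $\Lambda$, $\delta>0$, such that, for every $p\in[1,2]$,
\[
f_\delta^\pm\to f\ \text{ in }M^p(\R)\ \text{ as }\delta\to0,\qquad
\limsup_{\delta\to0}C_p(f_\delta^\pm)\le\max\{C_p(f),\kappa_p^{-1/p}\}<\infty .
\]
Moreover, $\lim_{\delta\to0}C_2(f_\delta^\pm)=C_2(f)$.
\end{theorem}

\begin{proof}
In the variable $z$, we have $\Lambda=\{z:\Im(\lambda(z-z_0))\in\pi\Z\}$ for some $\lambda\ne0$ and $z_0\in\C$. The function $F$ is a polynomial. Define
\begin{equation}\label{eq:counter}
F_\delta^\pm(z):=F(z)\big(1\pm i\delta e^{\lambda(z-z_0)}\big).
\end{equation}
These functions belong to $\cF^p$ and converge to $F$ in $\cF^p$. The exponential is real on $\Lambda$, so $|F_\delta^+|=|F_\delta^-|$ there. The quotient $F_\delta^+/F_\delta^-$ is not constant, so $f_\delta^+\not\sim f_\delta^-$. By \eqref{eq:Lexp}, the numbers $L(F_\delta^\pm)$ are bounded independently of $\delta$. Proposition~\ref{prop:usc} gives the remaining assertions.
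\end{proof}

We can now describe the classes
\[
\mathcal S_\nu:=\{f\in L^2(\R)\setminus\{0\}:C_2(f)\le\nu\}.
\]

\begin{theorem}[Main result]\label{thm:main}
Let $\nu_*=(1-\sqrt\pi/2)^{-1/2}$.
\begin{enumerate}
\item[(i)] If $\nu<\nu_*$, then $\mathcal S_\nu$ is empty.
\item[(ii)] The class $\mathcal S_{\nu_*}$ consists exactly of the nonzero multiples of time-frequency shifts of $\varphi$. It contains no pair of counterexamples on any lattice of rank two.
\item[(iii)] If $\nu>\nu_*$, then for every family $\Lambda$ of equidistant parallel lines, and hence for every lattice, there are $f,g\in\mathcal S_\nu$ with
\[
f\not\sim g\qquad\text{and}\qquad|\cG f|=|\cG g|\ \text{ on }\Lambda .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) and the description of $\mathcal S_{\nu_*}$ follow from Proposition~\ref{prop:lower}, Corollary~\ref{cor:gauss} and the invariance of $C_2$. If $F$ is a nonzero multiple of $W_w1$, then $\log|F|$ is a real affine function. It is therefore determined by its values at three points that are not collinear, and it determines $F$ up to a unimodular constant. This proves (ii). For (iii), we apply Theorem~\ref{thm:approx} to $\varphi$ and use $C_2(\varphi)=\nu_*$.
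\end{proof}

\subsection{The threshold in the weighted Sobolev norm}

We return to the norm \eqref{eq:Dnorm}, in which $|\nabla U|$ is the Euclidean length of the gradient, and to the classes of \cite{ABSW},
\[
\mathcal M_\nu(\R^2):=\{f\in M^p(\R):c_{p,\R^2}(f)\le\nu\}.
\]
The relevant number is now
\[
\nu_0:=c_{p,\R^2}(0)=\sup_{k\in M^p(\R)\setminus\{0\}}\frac{\|\cG k\|_{L^p}}{\||\cG k|\|_{\cD}}\in(0,1].
\]
The range of exponents in the next theorem contains the range considered in \cite{ABSW}.

\begin{theorem}\label{thm:weighted}
Let $1\le p\le2$ and $p\le q<\infty$. If $\nu<\nu_0$, then $\mathcal M_\nu(\R^2)$ is empty. If $\nu>\nu_0$, then $\mathcal M_\nu(\R^2)$ contains a pair of counterexamples on every family of equidistant parallel lines.
\end{theorem}

\begin{proof}
For $k\in M^p(\R)$ we have, almost everywhere,
\[
\big|\nabla|\cG k|\big|=\sqrt\pi\,|K'(z)-\bar zK(z)|e^{-|z|^2/2}=\sqrt\pi\,|(W_{-z}K)'(0)| .
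\]
This expression is subadditive in $k$. By Cauchy's estimate, its $p$-th power is at most a constant times $\int_{D(z,1)}|K|^p\dd\mu_p$, so it belongs to $L^p(\R^2)$. For $f,k\in M^p(\R)$, $r>0$ and $g:=f+rk$, it follows that
\[
\big\||\cG g|-|\cG f|\big\|_{\cD}\le r\big\||\cG k|\big\|_{\cD}+2\big\|\nabla|\cG f|\big\|_{L^p},\qquad d_p(F,G)\ge r\|K\|_p-2\|F\|_p .
\]
Letting $r\to\infty$ and taking the supremum over $k$ gives $c_{p,\R^2}(f)\ge\nu_0$. This proves the first assertion.

For the second, fix any pair of the form \eqref{eq:counter}, and let $w_n\to\infty$ in the direction of the lines. Applying $W_{w_n}$ to both members gives another pair of counterexamples on the same lines. It thus suffices to show that, if $F\in\cF^p\setminus\{0\}$ and $L(F)<\infty$, then $F_n:=W_{w_n}F$ satisfies
\[
\limsup_{n\to\infty}c_{p,\R^2}(F_n)\le\nu_0 .
\]
For a function $u$ on $\C$, we write $[u]_\cD$ for the $\cD$-norm of $(x,\omega)\mapsto u(z)e^{-|z|^2/2}$.

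Suppose that the bound fails. Along a subsequence, there are then $G_n\in\cF^p$ and $\ell<1/\nu_0$ such that $\epsilon_n:=d_p(F_n,G_n)=\|G_n-F_n\|_p>0$ and $[u_n]_\cD\le\ell$. Here $K_n$ and $u_n$ are defined as in the proof of Proposition~\ref{prop:usc}. By H\"older's inequality and the weighted $L^q$ bound, $\int_{|z|>R}|u_n|^p\dd\mu_p\to0$ as $R\to\infty$, uniformly in $n$. By Rellich's theorem, we may therefore assume that $u_n\to u$ in $L^p(\mu_p)$ and almost everywhere. We may also assume that $K_n\to K\in\cF^p$ locally uniformly.

We first identify $u$. By \eqref{eq:onesided}, we have $|u|\le|K|$ and $(\Re(K_n\overline{\sigma_{F_n}})-u_n)_+=0$. For every disc $B$, Lemma~\ref{lem:equi} then gives
\[
\int_B\int_\T\big(\Re(K\bar\tau)-u\big)_+\dd\tau\dd A=0 .
\]
Hence $u\ge|K|$ almost everywhere, and so $u=|K|$. Each term of \eqref{eq:Dnorm} is lower semicontinuous under this convergence. Thus $[|K|]_\cD\le\ell$, and
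\begin{equation}\label{eq:Ksmall}
\|K\|_p\le\nu_0\ell<1 .
\end{equation}

Now let $\widetilde G_n:=G_n-\epsilon_nK$. Pointwise,
\[
\epsilon_n^{-1}\big||\widetilde G_n|-|F_n|\big|\le\min\{|K_n-K|,\ |u_n|+|K|\}.
\]
Using the first bound on a large disc and the second outside it, we see that the left-hand side tends to $0$ in $L^p(\mu_p)$. By Proposition~\ref{prop:usc}, we have $C_p(F_n)=C_p(F)<\infty$. Hence $d_p(F_n,\widetilde G_n)=o(\epsilon_n)$, and
\[
\epsilon_n=d_p(F_n,G_n)\le\epsilon_n\|K\|_p+o(\epsilon_n).
\]
This contradicts \eqref{eq:Ksmall}.
\end{proof}

\subsection{Discussion of Theorem~\ref{thm:main}}

We close with some consequences and with the questions that remain.

\begin{enumerate}
\item For $F=1$, $z_0=0$, $\lambda=\sqrt\pi/a$ and $\delta=\gamma e^{-\pi/(2a^2)}$, the functions \eqref{eq:counter} correspond to the signals $\varphi\pm i\gamma\varphi(\cdot-1/a)$ of \cite{ABSW}. By Theorem~\ref{thm:approx}, if $\gamma$ is small enough in terms of $a$ and $p$, then their constants $c_{p,\R^2}$ are at most $1+\max\{C_p(\varphi),\kappa_p^{-1/p}\}$. This bound does not depend on $a$, as conjectured in \cite[Section 4.3]{ABSW}.

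\item The proof of Theorem~\ref{thm:weighted} exploits the fact that the norm \eqref{eq:Dnorm} is not translation invariant. Even a pair with a very large constant $C_p$ has a nearly minimal constant $c_{p,\R^2}$ once it is moved far enough from the origin. This cannot happen for $C_2$, which is why we regard Theorem~\ref{thm:main} as the more informative answer.

\item On rectangular lattices, real-valued signals have the same threshold $\nu_*$. This confirms a second expectation stated in \cite[Section 4.3]{ABSW}. The real-valued examples considered there correspond to $1\pm\delta\sin(\lambda z)$ with $\lambda=\sqrt\pi/a$. These functions have real Taylor coefficients, and their moduli agree on $a\Z\times\R$, where the sine is purely imaginary. Each is a constant times $e^{-i\lambda z}$ times two factors of the form $1+ce^{i\lambda z}$. By \eqref{eq:Lexp} and Proposition~\ref{prop:usc}, their constants $C_2$ tend to $\nu_*$ as $\delta\to0$.

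\item Theorem~\ref{thm:main} covers every value of $\nu$. In Theorem~\ref{thm:weighted}, we do not decide the endpoint $\nu=\nu_0$. For the unweighted constants $C_p$ with $p<2$, we obtain a bound that is independent of the lattice, but not the exact threshold. We also do not know whether Theorem~\ref{thm:approx}, for $p=2$, extends to every $f\neq0$ with $C_2(f)<\infty$, or whether \eqref{eq:sharp} holds on $\C^d$.
\end{enumerate}

\appendix

\section{List of symbols}\label{app:symbols}
\begin{itemize}
\item $\rho=\sqrt\pi/2$ and $\nu_*=(1-\rho)^{-1/2}$.
\item $C_p$, $c_{p,\Omega}$: local Lipschitz constants for the $L^p$ norm and for the norm \eqref{eq:Dnorm}.
\item $\mathcal S_\nu$, $\mathcal M_\nu(\R^2)$: signals with $C_2\le\nu$ (excluding $0$) and with $c_{p,\R^2}\le\nu$.
\item $\cF^p$, $\mu_p$, $\|\cdot\|_p$: Fock space, its measure and its norm; $\E$: integration against $\mu_2$.
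\item $d_p$: distance up to a global phase; $W_w$: time-frequency shift; $G^\flat(z)=G(z/\sqrt2)$.
\item $\sigma_F$: phase of $F$; $L(F)$: largest integral of $|F'/F|$ over a unit disc.
\item $\kappa_p$: mean of $(\Re\tau)_+^p$ over the unit circle.
\end{itemize}

\section{Evaluating the integrals $I_k$}\label{app:int}

We prove the bound $I_k\le\frac43(1-2^{-k})$ used in Lemma~\ref{lem:var}. By \eqref{eq:phik},
\[
\phi_k(t)^2=\frac{9k^2}{4t^2}\big(1-2e^{-t}+e^{-2t}\big)-\frac{3k}t\big(1-3e^{-t}+2e^{-2t}\big)+\big(1-4e^{-t}+4e^{-2t}\big).
\]
We integrate against $t^ke^{-t}/k!$ and use $\int_0^\infty t^je^{-rt}\dd t=j!/r^{j+1}$. For the first term with $k=1$, we use Frullani's integral instead. The result is
\[
I_k=A_k-2+7\cdot2^{-k}-\tfrac{14}3\cdot3^{-k},
\]
where
\[
A_1=\frac94\log\frac43,\qquad A_k=\frac{9k}{4(k-1)}\big(1-4\cdot2^{-k}+3\cdot3^{-k}\big)\quad\text{for }k\ge2 .
\]
In particular,
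\[
I_1=\frac94\log\frac43-\frac1{18}<\frac23,\qquad I_2=\frac{79}{108}<1,\qquad I_3=\frac{15}{16}-\frac{14}{81}<1 .
\]
For $k\ge4$, we have $9k/(4(k-1))\le3$, and therefore
\[
I_k\le1-5\cdot2^{-k}+\tfrac{13}3\cdot3^{-k}<1 .
\]
The bound follows, since $\frac43(1-2^{-k})$ equals $\frac23$ for $k=1$ and is at least $1$ for $k\ge2$.

\end{document}
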